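\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}

\title{The largest real Lie algebras with bounded abelian subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
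\begin{document}
\maketitle

\begin{abstract}
Let $\KK$ be a field of characteristic $0$, and let $\ell_\KK(n)$ be the largest dimension of a finite-dimensional Lie algebra over $\KK$ whose abelian subalgebras all have dimension at most $n$. Milenteva proved that $2n^2+n\leq \ell_\RR(n)\leq 4n^2+18n$. In this paper we determine $\ell_\RR(n)$ for every $n$ and classify the extremal algebras. The value is $2n^2+n$, except for $n=2,4,7,8,9,10,11$, where it is $14,52,133,248,251,262,269$. The same upper bound holds over every field of characteristic $0$. We also prove a dichotomy: if $\KK$ has anisotropic quadratic forms in all dimensions then $\ell_\KK(n)=2n^2+n$ for $n\geq 12$, and otherwise $\ell_\KK(n)\leq n^2+O(n)$. For $p$-adic fields and totally imaginary number fields we obtain the exact value $\ell_\KK(n)=n^2+2n$.
\end{abstract}

\noindent{\bfseries Keywords:} Lie algebra; Abelian subalgebra; Alternating map; Anisotropic form.
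\par\noindent{\bfseries MSC:} 17B05; 17B20; 15A63; 22E60.

\section{Introduction}

\subsection{Lie algebras and their abelian subalgebras}

Let $\KK$ be a field of characteristic $0$, with algebraic closure $\Kb$. All algebras in this paper are finite-dimensional. For a Lie algebra $\fg$ over $\KK$, write $\alpha(\fg)$ for the largest dimension of an abelian subalgebra of $\fg$. An abelian subalgebra of a direct sum lies in the sum of its two projections, so
\begin{equation}\label{additive}
\alpha(\fg\oplus\fh)=\alpha(\fg)+\alpha(\fh).
\end{equation}
If $\fg$ is reductive, its \emph{rank} $\rk(\fg)$ and its \emph{type} are those of $\fg\otimes\Kb$. Such an algebra has Cartan subalgebras over $\KK$ and these are abelian, so
\begin{equation}\label{rank}
\alpha(\fg)\geq \rk(\fg).
\end{equation}

Over $\CC$, the number $\alpha$ was computed by Schur \cite{Schur} for $\mathfrak{gl}_m$ and by Malcev \cite{Malcev} for all semisimple algebras. For solvable algebras see Burde and Ceballos \cite{BC}. For nilpotent algebras there are two classical estimates, which we shall use repeatedly. Both come from the theory of $p$-groups; see Burnside \cite{Burnside} for the first and Buhler, Gupta and Harris \cite{BGH} for the second.

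\begin{prop}\label{nilpotent}
Let $\fu$ be a nilpotent Lie algebra with $\alpha(\fu)\leq n$.
\begin{enumerate}[(1)]
\item We have $\dim\fu\leq n(n+1)/2$.
\item If $Z$ is a central subspace of dimension $z$ containing $[\fu,\fu]$, then $\dim(\fu/Z)\leq (z+1)(n-z)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $A$ be a maximal abelian ideal and $C$ its centralizer. If $C\neq A$, then $C/A$ meets the centre of $\fu/A$ non-trivially, and this gives a larger abelian ideal. So $\fu/A$ acts faithfully on $A$. By Engel's theorem it acts by strictly triangular matrices.

(2) The bracket induces an alternating map $V\times V\to Z$, where $V=\fu/Z$. Let $U$ be a maximal subspace on which this map vanishes. The preimage of $U$ in $\fu$ is abelian, so $\dim U\leq n-z$. By maximality, $U$ is the kernel of the induced map $V\to \mathrm{Hom}(U,Z)$. Hence $\dim V\leq (z+1)\dim U$.
\end{proof}

\subsection{The problems}

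Put
\[\ell_\KK(n):=\sup\{\dim\fg ~:~ \fg \text{ a Lie algebra over }\KK,~\alpha(\fg)\leq n\}.\]
The corresponding function for finite $p$-groups, with $\log_p$ of the order in place of the dimension, grows quadratically, by the results of Burnside \cite{Burnside} and Ol'shanskii \cite{Ol}. Milenteva proved the same for finitely generated nilpotent groups \cite{Mil1}, and then for complex and real Lie algebras and Lie groups \cite{Mil2}. In the real case she obtained
\begin{equation}\label{known}
2n^2+n~\leq~\ell_\RR(n)~\leq~4n^2+18n.
\end{equation}
The lower bound is the dimension of the compact algebra $\mathfrak{so}(2n+1)$. These estimates leave even the leading coefficient open.

\begin{problem}\label{P1}
Determine $\ell_\RR(n)$, and find all the Lie algebras which attain it.
\end{problem}

One cannot solve this by complexifying, since $\alpha$ may increase greatly under extension of scalars. For example, it equals $n$ for $\mathfrak{so}(2n+1)$ but is about $n^2/2$ for $\mathfrak{so}_{2n+1}(\CC)$. This leads to a second question.

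\begin{problem}\label{P2}
How does $\ell_\KK(n)$ depend on the field $\KK$?
\end{problem}

\subsection{Answers}

Define $q(n):=2n^2+n$ and $c(n):=q(n)+\delta(n)$ for $n\geq 0$, where $\delta(n)=0$ except for the following seven values:
\[\begin{array}{c|ccccccc}
n & 2&4&7&8&9&10&11\\ \hline
\delta(n) & 4&16&28&112&80&52&16
\end{array}\]
We shall check in Lemma~\ref{function c} that $c(n)$ is the largest dimension of a semisimple algebra of rank $n$, and that it is attained exactly by the types in Table~\ref{types}. A semisimple algebra is \emph{anisotropic} if it has no non-zero nilpotent element. Over $\RR$ this means that it is compact.

\begin{table}[ht]
\[\begin{array}{c|c|l}
n & c(n) & \text{Types}\\ \hline
1&3&A_1\\
2&14&G_2\\
3&21&B_3,~C_3\\
4&52&F_4\\
5&55&B_5,~C_5,~F_4+A_1\\
6&78&B_6,~C_6,~E_6\\
7&133&E_7
\end{array}\qquad\quad
\begin{array}{c|c|l}
n & c(n) & \text{Types}\\ \hline
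8&248&E_8\\
9&251&E_8+A_1\\
10&262&E_8+G_2\\
11&269&E_8+B_3,~E_8+C_3\\
12&300&B_{12},~C_{12},~E_8+F_4\\
\geq 13&2n^2+n&B_n,~C_n\\
&&
\end{array}\]
\caption{the extremal types.}\label{types}
\end{table}

The following theorem, proved in Section~\ref{proof 1}, solves Problem~\ref{P1}.

\begin{theorem}\label{main 1}
Let $\fg$ be a Lie algebra over a field $\KK$ of characteristic $0$, with $\alpha(\fg)=n\geq 1$. Then $\dim\fg\leq c(n)$. Equality holds if and only if $\fg$ is semisimple, its type appears in Table~\ref{types}, and all its simple ideals of rank at least $2$ are anisotropic.

If $\KK$ is formally real, in particular if $\KK=\RR$, then $\ell_\KK(n)=c(n)$ for every $n$.
\end{theorem}

The closure of an abelian subgroup of a Lie group is abelian. So the largest dimension of a closed abelian subgroup is the value of $\alpha$ on the Lie algebra, and we obtain the following.

\begin{corollary}
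Every real Lie group of dimension greater than $c(n)$ has a closed abelian subgroup of dimension greater than $n$. This bound is sharp for every $n$.
\end{corollary}

We turn to Problem~\ref{P2}. Let $u(\KK)$ be the supremum of the dimensions of the anisotropic quadratic forms over $\KK$. With this convention $u(\KK)=\infty$ when $\KK$ is formally real. The remaining statements are proved in Section~\ref{proof 2}.

\begin{theorem}\label{main 2}
Let $\KK$ be a field of characteristic $0$.
\begin{enumerate}[(1)]
\item If $u(\KK)=\infty$, then $\ell_\KK(n)=2n^2+n$ for all $n\notin\{2,4,7,8,9,10,11\}$.
\item If $u(\KK)<\infty$, then $\ell_\KK(n)\leq n^2+\kappa n$ for all $n$, where $\kappa$ depends only on $u(\KK)$.
\end{enumerate}
\end{theorem}

In particular, $\limsup\ell_\KK(n)/n^2$ never lies strictly between $1$ and $2$. The value $1$ does occur.

\begin{theorem}\label{main 3}
Let $\KK$ be a finite extension of $\QQ_p$ or a totally imaginary number field. Then $\ell_\KK(n)=n^2+2n$ for every $n\geq 1$, and every algebra attaining this value has type $A_n$.
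\end{theorem}

Theorems~\ref{main 1} and~\ref{main 3} together determine $\ell_\KK$ for all number fields, and for all local fields of characteristic $0$ other than $\CC$. The same argument applies to associative algebras.

\begin{corollary}\label{associative}
A unital associative algebra of dimension $m$ over a field of characteristic $0$ has a commutative subalgebra of dimension at least $\sqrt m$. Central division algebras show that this is sharp.
\end{corollary}

\begin{note}
We do not determine $\ell_\CC(n)$. For $\KK=\CC$ the upper bound of \cite{Mil2} is better than that of Theorem~\ref{main 2}(2).
\end{note}

\section{Preliminary results}

\subsection{Notation}

We write $\rad(\fg)$ for the solvable radical of $\fg$. The \emph{nilradical} of $\fg$ is its largest nilpotent ideal. We use the theorems of Levi and Weyl and the following standard facts, valid in characteristic $0$ (see \cite[Chapters II and III]{Jac}).
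\begin{itemize}
\item The nilradical is stable under all derivations, and it contains $[\fg,\rad(\fg)]$.
\item If $I$ is an ideal of $\fg$, then $\rad(I)=I\cap\rad(\fg)$.
\item All derivations of a semisimple algebra are inner.
\end{itemize}
Let $\fs_0$ be the largest semisimple ideal of $\fg$ and let $\fg_1$ be its centralizer. By the last fact,
\begin{equation}\label{split}
\fg=\fs_0\oplus\fg_1,\qquad\text{and $\fg_1$ has no non-zero semisimple ideal.}
\end{equation}

\subsection{Properties of the function $c$}

\begin{lemma}\label{function c}
For $a\geq b\geq 1$ we have $c(a)+c(b)\leq c(a+b)$, with equality exactly when $(a,b)$ is one of $(4,1)$, $(8,1)$, $(8,2)$, $(8,3)$, $(8,4)$. In particular, $c$ is strictly increasing.

A semisimple algebra of rank $n$ has dimension at most $c(n)$, with equality exactly for the types in Table~\ref{types}.
\end{lemma}
\begin{proof}
Since $q(a+b)=q(a)+q(b)+4ab$, the first claim concerns the inequality
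\[\delta(a)+\delta(b)\leq\delta(a+b)+4ab.\]
Note that $\delta(a)\leq 9a$ for $a\neq 8$, and $\delta(a)\leq 14a$ for all $a$.

For $b\geq 8$ the left side is at most $28a<4ab$. For $5\leq b\leq 7$ it is at most $18a<4ab$. For $b=3$ or $b=4$, with $a\neq 8$, it is at most $9a$ or $13a$ respectively, which is again less than $4ab$. Equality holds for $(8,3)$ and $(8,4)$. For $b\leq 2$ the inequality is clearly strict if $\delta(a)=0$. In the remaining cases the right side minus the left side is as follows:
\[\begin{array}{c|ccccccc}
a&2&4&7&8&9&10&11\\ \hline
b=1&4&0&112&0&8&4&28\\
b=2&24&12&104&0&4&24&68
\end{array}\]
This proves the first claim.

For the second claim we may assume $\KK=\Kb$. For simple algebras it follows from the list of dimensions: $n^2+2n$ for $A_n$, $2n^2+n$ for $B_n$ and $C_n$, $2n^2-n$ for $D_n$, and $14,52,78,133,248$ for $G_2,F_4,E_6,E_7,E_8$. The general case follows from the first claim by induction on the number of simple ideals.
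\end{proof}

When a faithful module is available, its dimension controls the contribution of the exceptional types.

\begin{lemma}\label{faithful}
If a semisimple algebra $S$ has a faithful module of dimension $v$, then $\dim S\leq q(\rk(S))+v$.
\end{lemma}
\begin{proof}
We may assume $\KK=\Kb$. Let $S_i$ be the simple ideals of $S$. Let $\rho_i$ be the rank of $S_i$ and $m_i$ the least dimension of a non-trivial $S_i$-module. The difference $\dim S_i-q(\rho_i)$ is positive only for $G_2,F_4,E_7,E_8$. There it equals $4,16,28,112$, while $m_i=7,26,56,248$. So $\dim S_i\leq q(\rho_i)+m_i$ in all cases.

An irreducible $S$-module is a tensor product of irreducible $S_i$-modules. Its dimension is therefore at least the product, hence at least the sum, of the numbers $m_i$ for which $S_i$ acts non-trivially. Thus $\sum_i m_i\leq v$. Since $\sum_i q(\rho_i)\leq q(\sum_i\rho_i)$, the lemma follows.
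\end{proof}

\subsection{The centralizer of a maximal abelian ideal}\label{centralizer}

In this subsection $\fg\neq 0$ has no non-zero semisimple ideal. Then $\rad(\fg)\neq 0$, so $\fg$ has non-zero abelian ideals. Fix a maximal abelian ideal $Z$.

Unlike in the nilpotent case, $Z$ need not be its own centralizer. Let $C$ be the centralizer of $Z$ in $\fg$. Let $R$ be the radical of $C$, let $N$ be its nilradical, and let $S$ be a Levi subalgebra of $C$. Then $C$ and $N$ are ideals of $\fg$, and
\[Z\subseteq N\subseteq R\subseteq C=S+R,\qquad [C,R]\subseteq N.\]
Put $V:=N/Z$ and
\[z:=\dim Z\geq 1,\qquad t:=\alpha(\fg)-z,\qquad v:=\dim V,\qquad a:=\dim(R/N).\]
As $\fg/C$ embeds in $\mathfrak{gl}(Z)$, we have
\begin{equation}\label{count}
\dim\fg~\leq~ z^2+z+v+a+\dim S.
\end{equation}
We shall bound the last three terms in terms of $z$ and $t$. The first step adapts the familiar argument for $p$-groups whose characteristic abelian subgroups are central (compare \cite[Chapter 5]{Gor}).

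\begin{lemma}\label{class two}
We have $[N,N]\subseteq Z$ and $v\leq (z+1)t$.
\end{lemma}
\begin{proof}
If $A$ is an abelian ideal of $\fg$ contained in $C$, then $A+Z$ is an abelian ideal, so $A\subseteq Z$.

The terms $N=N^1\supseteq N^2\supseteq\cdots$ of the lower central series are ideals of $\fg$. Suppose that $N$ has class $k\geq 3$. Then $[N^{k-1},N^{k-1}]\subseteq N^{2k-2}=0$, so $N^{k-1}\subseteq Z$. This gives $N^k=0$, a contradiction. Hence $N$ has class at most $2$. So $[N,N]$ is an abelian ideal of $\fg$, and it lies in $Z$. The bound on $v$ now follows from Proposition~\ref{nilpotent}(2).
\end{proof}

In particular $N$ acts trivially on $V$, and $V$ is a module for $C/N$.

\begin{lemma}\label{action}
The algebra $S$ acts faithfully on $V$. Moreover, $a\leq v$.
\end{lemma}
\begin{proof}
Let $S_1$ be the kernel of the action of $S$ on $V$. It also acts trivially on $Z$ and on $R/N$. By Weyl's theorem it centralizes $R$, so it is an ideal of $C$. As $S_1=[S_1,S_1]$, we get
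\[[\fg,S_1]\subseteq[[\fg,S_1],S_1]\subseteq[C,S_1]\subseteq S_1.\]
Thus $S_1$ is a semisimple ideal of $\fg$, and $S_1=0$.

Suppose that $x\in R$ acts nilpotently on $V$. The subspace $\KK x+N$ is an ideal of $C$, because $[C,R]\subseteq N$. It is nilpotent, because $N$ acts trivially on $V$ and $Z$ is central in $C$. Hence $x\in N$.

So $R/N$ acts on $V$ as an $a$-dimensional space of commuting operators which contains no non-zero nilpotent operator. Let $E$ be the unital commutative algebra generated by these operators, and let $E_0$ be its quotient by the ideal of nilpotent elements. Then $R/N$ embeds in $E_0$. Since $\KK$ is perfect, $\dim E_0$ is the number of $\KK$-algebra homomorphisms $E\to\Kb$. As $V$ is a faithful $E$-module, each of these has a non-zero generalized eigenspace in $V\otimes\Kb$. Therefore $a\leq\dim E_0\leq v$.
\end{proof}

\begin{lemma}\label{levi}
We have $\alpha(S)\leq t$. If $a>0$, then $\alpha(S)\leq t-1$.
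\end{lemma}
\begin{proof}
Let $A$ be an abelian subalgebra of $S$. Then $A\oplus Z$ is abelian, which proves the first claim.

Let $R'$ be an $S$-stable complement of $N$ in $R$. Then $[S,R']\subseteq N\cap R'=0$. If $a>0$, choose $x\in R'\setminus\{0\}$. The subspace $A\oplus\KK x\oplus Z$ is abelian, which proves the second claim.
\end{proof}

\subsection{Reduction to semisimple algebras}

\begin{prop}\label{reduction 1}
If $\fg\neq 0$ has no non-zero semisimple ideal, then $\dim\fg<q(\alpha(\fg))$.
\end{prop}
\begin{proof}
We keep the notation of Subsection~\ref{centralizer}. Lemmas~\ref{faithful} and~\ref{action}, with \eqref{rank}, give $\dim S\leq q(\alpha(S))+v$. We now apply Lemmas~\ref{class two}--\ref{levi}. If $a=0$, then
\[v+a+\dim S\leq 2(z+1)t+q(t)\leq 4zt+q(t).\]
If $a>0$, then $t\geq 1$ and $q(t-1)=q(t)-4t+1$, so
\[v+a+\dim S\leq 3(z+1)t+q(t-1)=3zt-(t-1)+q(t)\leq 4zt+q(t).\]
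In both cases \eqref{count} gives $\dim\fg\leq z^2+z+4zt+q(t)=q(z+t)-z^2$.
\end{proof}

\begin{prop}\label{reduction 2}
Let $f(x)=x^2+\kappa x$, with $\kappa\geq 2$. Let $\fg\neq 0$ be a Lie algebra such that $\dim\fs\leq f(\alpha(\fs))$ for every simple quotient $\fs$ of $\fg$. Then $\dim\fg\leq f(\alpha(\fg))$, and equality is possible only if $\fg$ is simple.
\end{prop}
\begin{proof}
For $x,y>0$ we have $f(x)+f(y)<f(x+y)$. By \eqref{additive}, the conclusion therefore holds for every non-zero semisimple quotient of $\fg$. By \eqref{split} and the same remark, it remains to prove the strict inequality when $\fg$ has no non-zero semisimple ideal.

We use the notation of Subsection~\ref{centralizer} again. The algebra $S\cong C/R$ is isomorphic to an ideal of $\fg/\rad(\fg)$, hence to a quotient of $\fg$. So $\dim S\leq f(\alpha(S))$. If $a=0$, then
\[v+a+\dim S\leq (z+1)t+f(t)\leq 2zt+f(t).\]
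If $a>0$, then
\[v+a+\dim S\leq 2(z+1)t+f(t-1)=2zt+f(t)-(\kappa-1).\]
In both cases \eqref{count} gives $\dim\fg\leq z^2+z+2zt+f(t)=f(z+t)-(\kappa-1)z$.
\end{proof}

\section{Constructions and estimates for simple algebras}

A semisimple algebra over $\KK$ is anisotropic if and only if it has no proper parabolic subalgebra over $\KK$ (see \cite[\S 8]{BT}). We number the nodes of Dynkin diagrams as in \cite{Bou}. We call a node $j$ \emph{rational} if the algebra has a parabolic subalgebra over $\KK$ which becomes, over $\Kb$, a maximal parabolic subalgebra associated with $j$. The dimensions of the nilradicals used below can be read off the root tables of \cite{Bou}.

\subsection{Anisotropic algebras}

\begin{lemma}\label{anisotropic}
If $\fs$ is semisimple and anisotropic, then $\alpha(\fs)=\rk(\fs)$.
\end{lemma}
\begin{proof}
The Jordan decomposition is defined over $\KK$, so every element of $\fs$ is semisimple. An abelian subalgebra is therefore contained in a Cartan subalgebra of $\fs\otimes\Kb$. The reverse inequality is \eqref{rank}.
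\end{proof}

All our lower bounds come from the following well-known examples.

\begin{prop}\label{examples}
Let $n\geq 1$.
\begin{enumerate}[(1)]
\item If $\KK$ is formally real, then $\ell_\KK(n)\geq c(n)$.
\item If $u(\KK)=\infty$, then $\ell_\KK(n)\geq 2n^2+n$.
\item If $\KK$ is a finite extension of $\QQ_p$ or of $\QQ$, then $\ell_\KK(n)\geq n^2+2n$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{anisotropic} it suffices to exhibit anisotropic algebras of rank $n$ and of the stated dimensions.

(1) Take a type of rank $n$ from Table~\ref{types}. The usual construction of the compact form from a Chevalley basis gives an algebra of that type over $\QQ$ with negative definite Killing form. This quadratic form remains anisotropic over $\KK$. Nilpotent elements are isotropic for the Killing form, so there are none except $0$.

(2) Take $\mathfrak{so}(b)$, where $b$ is an anisotropic symmetric bilinear form of dimension $2n+1$. If $x\in\mathfrak{so}(b)$ were non-zero and nilpotent, there would be a vector $w$ with $xw\neq 0$ and $x^2w=0$. Then $b(xw,xw)=-b(w,x^2w)=0$, a contradiction.

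(3) There is a central division algebra of degree $n+1$ over $\KK$ (see \cite[Chapters 17 and 18]{Pierce}). Take its elements of reduced trace $0$.
\end{proof}

\subsection{Isotropic forms of the extremal types}\label{BC parabolics}

Let $\fs$ have type $B_\rho$ or $C_\rho$, and let $j$ be a rational node. Write the corresponding parabolic subalgebra as $\fl+\fu$, where $\fu$ is the nilradical and $\fl$ is a Levi factor defined over $\KK$. Let $\fz$ be the centre of $\fu$. For type $B_\rho$ with $j=1$, the algebra $\fu$ is abelian of dimension $2\rho-1$. In the other cases $[\fu,\fu]\subseteq\fz$, and we have:
\[\begin{array}{c|c|c|c}
\text{Type}&\dim\fz&\dim(\fu/\fz)&\fl\otimes\Kb\\ \hline
B_\rho,~j\geq 2&j(j-1)/2&j(2\rho-2j+1)&\mathfrak{gl}_j\oplus\mathfrak{so}_{2\rho-2j+1}\\
C_\rho&j(j+1)/2&j(2\rho-2j)&\mathfrak{gl}_j\oplus\mathfrak{sp}_{2\rho-2j}
\end{array}\]
In both rows the second summand of $\fl\otimes\Kb$ centralizes $\fz$. So the centralizer of $\fz$ in $\fl$ is an ideal of $\fl$, hence reductive, and it has rank at least $\rho-j$. By \eqref{rank},
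\begin{equation}\label{centre}
\alpha(\fs)\geq\dim\fz+\rho-j.
\end{equation}

\begin{lemma}\label{isotropic}
Let $\fs$ have rank $\rho$ and type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, or type $B_\rho$ or $C_\rho$ with $\rho\geq 3$. If $\fs$ is not anisotropic, then $\alpha(\fs)>\rho$.
\end{lemma}
\begin{proof}
The diagrams $B_\rho$ and $C_\rho$ have no non-trivial symmetry. So, for these types, a parabolic subalgebra of $\fs\otimes\Kb$ which contains one defined over $\KK$ is itself defined over $\KK$. Hence there is a rational node $j$.

\emph{Type $B_\rho$.} If $j=1$, then $\alpha(\fs)\geq 2\rho-1$. If $j=2$ or $j=3$, Proposition~\ref{nilpotent}(2) gives $\alpha(\fs)\geq 2\rho-2$ or $\alpha(\fs)\geq(6\rho-3)/4$ respectively. All these numbers exceed $\rho$. If $j\geq 4$, then $\dim\fz>j$ and \eqref{centre} applies.

\emph{Type $C_\rho$.} If $j\geq 2$, then $\dim\fz>j$ and \eqref{centre} applies. Let $j=1$. The algebra $[\fl,\fl]$ centralizes $\fz$ and acts faithfully on $\fu/\fz$, preserving the symplectic form induced by the bracket. By comparing dimensions we see that $[\fl,\fl]\cong\mathfrak{sp}_{2\rho-2}(\KK)$. This algebra has an abelian subalgebra of dimension $\rho(\rho-1)/2$. Adding $\fz$, we get $\alpha(\fs)\geq\rho(\rho-1)/2+1>\rho$.

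\emph{Exceptional types.} Let $\fu$ be the nilradical of a proper parabolic subalgebra over $\KK$. If $\alpha(\fs)\leq\rho$, then $\dim\fu\leq\rho(\rho+1)/2$ by Proposition~\ref{nilpotent}(1). This is impossible for $G_2$, $F_4$ and $E_8$, where $\dim\fu$ is at least $5$, $15$ and $57$. For $E_7$ it leaves only the abelian nilradical of dimension $27$. For $E_6$ it leaves the abelian nilradicals of dimension $16$ and the Heisenberg nilradical of dimension $21$, which has an abelian subalgebra of dimension $11$. Each of these contradicts $\alpha(\fs)\leq\rho$.
\end{proof}

\subsection{Fields with $u(\KK)<\infty$}

Let $\fs$ be simple over $\KK$. Its centroid $\LL$ is a finite extension of $\KK$, and $\fs$ is absolutely simple when regarded as an algebra over $\LL$ (see \cite[Chapter X]{Jac}). We denote this $\LL$-algebra by $\fs'$. With $e=[\LL:\KK]$, we have
\begin{equation}\label{centroid}
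\dim_\KK\fs=e\dim_\LL\fs',\qquad \alpha(\fs)\geq e\,\alpha(\fs').
\end{equation}

\begin{lemma}\label{finite u}
Suppose that $u:=u(\KK)$ is finite. There is a constant $\kappa\geq 2$, depending only on $u$, such that $\dim\fs\leq\alpha(\fs)^2+\kappa\,\alpha(\fs)$ for every simple algebra $\fs$ over $\KK$.
\end{lemma}
\begin{proof}
Let $\rho$ be the rank of $\fs'$. As $c(\rho)\leq 2\rho^2+15\rho$, we have $\dim\fs\leq e(2\rho^2+15\rho)$ and $\alpha(\fs)\geq e\rho$. If $e\geq 2$, then $\kappa=15$ works. If $e=1$, then $\kappa=2$ works for type $A_\rho$, and a suitable constant works whenever $\rho$ is bounded in terms of $u$. It is therefore enough to prove that $\alpha(\fs)\geq 2\rho$ when $\fs$ is absolutely simple of type $B_\rho$, $C_\rho$ or $D_\rho$ and $\rho$ is large in terms of $u$.

For $\rho\geq 5$, such an algebra consists of the skew-adjoint operators of a non-degenerate hermitian or skew-hermitian space $(W,h)$ over a central division algebra $D$ with an involution of the first kind (see \cite[Chapter X]{Jac} or \cite[\S 26]{KMRT}). If $d$ is the degree of $D$ and $m=\dim_DW$, then $md\in\{2\rho,2\rho+1\}$.

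We first bound $d$. The Brauer class of $D$ has order at most $2$. By Merkurjev's theorem \cite{Mer}, it is the class of the Clifford algebra of a quadratic form of even dimension and trivial discriminant. This class does not change when the form is replaced by its anisotropic part, which has dimension at most $u$. Hence $d\leq 2^{u/2}$.

Next, a quadratic form in $M$ variables over $\KK$ vanishes on a subspace of dimension at least $(M-u)/2$. By induction on $k$, any $k$ quadratic forms have a non-trivial common zero once the number of variables is large in terms of $k$ and $u$. The equation $h(w,w)=0$ amounts to at most $d^2$ quadratic equations over $\KK$. So the anisotropic part of $h$ has $D$-dimension at most $m_0$, for some $m_0$ depending only on $u$.

Thus $W$ has a totally isotropic $D$-subspace $U$ of dimension $r\geq(m-m_0)/2$. Consider the elements of $\fs$ which annihilate $U^\perp$ and map $W$ into $U$. The product of any two of them is zero, so they form an abelian subalgebra. Over $\Kb$ this subalgebra is the exterior or symmetric square of a space of dimension $rd\geq\rho-m_0d/2$. Its dimension is therefore at least $2\rho$ when $\rho$ is large in terms of $u$.
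\end{proof}

\subsection{$p$-adic fields and totally imaginary number fields}

In this subsection $\KK$ is a finite extension of $\QQ_p$ or a totally imaginary number field. We regard $B_2$ as $C_2$, and $D_3$ as $A_3$. An absolutely simple algebra $\fs$ over $\KK$ has the following properties.
\begin{enumerate}[(a)]
\item If $\fs$ has type $C_\rho$ with $\rho\geq 2$, then the node $2\lfloor\rho/2\rfloor$ is rational.
\item If $\fs$ has neither type $A_\rho$ nor type $C_\rho$, then the node adjacent to the lowest root in the extended Dynkin diagram is rational.
\end{enumerate}
For $p$-adic fields these are read off the list of indices which occur over such fields, given by Tits \cite[Table II]{Tits}; see also Kneser \cite{Kneser}. For number fields they follow from Harder's theorem \cite{Harder}: a variety of parabolic subgroups of a given type has a rational point if it has a point over every completion. The nodes in (a) and (b) are fixed by all symmetries of the diagram, so the relevant varieties are defined over $\KK$. All completions of $\KK$ are $p$-adic or complex.

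\begin{lemma}\label{arithmetic}
Every simple algebra $\fs$ over $\KK$ satisfies $\dim\fs\leq\alpha(\fs)^2+2\alpha(\fs)$. If equality holds, then $\fs$ has type $A_n$ with $n=\alpha(\fs)$.
\end{lemma}
\begin{proof}
Put $f(x)=x^2+2x$. The centroid $\LL$ is a field of the same kind as $\KK$, and $ef(x)<f(ex)$ for $e\geq 2$ and $x>0$. By \eqref{centroid} we may therefore assume that $\fs$ is absolutely simple, of rank $\rho$. For type $A_\rho$ we have $\dim\fs=f(\rho)$, and the claim follows from \eqref{rank}. We show that the inequality is strict for all other types.

Let $\fs$ have type $C_\rho$. Use (a) and the table in Subsection~\ref{BC parabolics}, with $j=2\lfloor\rho/2\rfloor$. If $\rho=2$, then $\alpha(\fs)\geq 3$ and $f(3)=15>10$. If $\rho=3$, then $\fz$ is a $3$-dimensional proper subspace of $\fu$, so $\alpha(\fs)\geq 4$ and $f(4)=24>21$. If $\rho\geq 4$, then $\alpha(\fs)\geq\rho(\rho-1)/2\geq 3\rho/2$ and $f(3\rho/2)>2\rho^2+\rho$.

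In the remaining cases, the parabolic subalgebra given by (b) has a Heisenberg nilradical, of dimension $2m-1$ say. Then $\alpha(\fs)\geq m$, and the values of $m$ are as follows:
\[\begin{array}{c|ccccccc}
\text{Type}&B_\rho~(\rho\geq 3)&D_\rho~(\rho\geq 4)&G_2&F_4&E_6&E_7&E_8\\ \hline
m&2\rho-2&2\rho-3&3&8&11&17&29\\
f(m)&4\rho^2-4\rho&(2\rho-3)(2\rho-1)&15&80&143&323&899\\
\dim\fs&2\rho^2+\rho&\rho(2\rho-1)&14&52&78&133&248
\end{array}\]
In every column $f(m)>\dim\fs$.
\end{proof}

\section{Proof of Theorem~\ref{main 1}}\label{proof 1}

Write $\fg=\fs_0\oplus\fg_1$ as in \eqref{split}. By Lemma~\ref{function c} and \eqref{rank},
\[\dim\fs_0\leq c(\rk(\fs_0))\leq c(\alpha(\fs_0)).\]
If $\fg_1\neq 0$, Proposition~\ref{reduction 1} gives $\dim\fg_1<q(\alpha(\fg_1))\leq c(\alpha(\fg_1))$. Hence, by Lemma~\ref{function c} and \eqref{additive},
\[\dim\fg\leq c(\alpha(\fs_0))+c(\alpha(\fg_1))\leq c(n).\]

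Suppose that equality holds. Then $\fg_1=0$. Since $c$ is strictly increasing, $\rk(\fg)=n$, and the type of $\fg$ appears in Table~\ref{types}.

It remains to decide which algebras $\fg$ of these types satisfy $\alpha(\fg)=\rk(\fg)$. For each type in the table, the simple ideals of $\fg\otimes\Kb$ have distinct dimensions. They are therefore stable under the Galois group, so they are defined over $\KK$. By \eqref{additive} and \eqref{rank}, we have $\alpha(\fg)=\rk(\fg)$ if and only if the same holds for every simple ideal. An ideal of type $A_1$ always has this property, because $\alpha(\mathfrak{sl}_2(\Kb))=1$. By Lemmas~\ref{anisotropic} and~\ref{isotropic}, each of the other ideals has it precisely when it is anisotropic. This proves the characterization of equality.

The last claim of the theorem follows from Proposition~\ref{examples}(1). \hfill$\Box$

\section{Proofs of Theorems~\ref{main 2} and~\ref{main 3}}\label{proof 2}

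\begin{proof}[Proof of Theorem~\ref{main 2}]
For the values of $n$ considered in (1) we have $c(n)=2n^2+n$. So (1) follows from Theorem~\ref{main 1} and Proposition~\ref{examples}(2). Claim (2) follows from Lemma~\ref{finite u} and Proposition~\ref{reduction 2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main 3}]
By Lemma~\ref{arithmetic}, every non-zero Lie algebra over $\KK$ satisfies the hypothesis of Proposition~\ref{reduction 2} with $\kappa=2$. Hence $\ell_\KK(n)\leq n^2+2n$, and an algebra attaining this bound is simple. By Lemma~\ref{arithmetic} it has type $A_n$. The bound is attained, by Proposition~\ref{examples}(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{associative}]
Let $A$ be the given algebra, and let $n$ be the largest dimension of a commutative subalgebra. Regard $A$ as a Lie algebra under the commutator. Let $A_0$ be the set of elements whose left multiplication has trace $0$. Then $A=\KK 1\oplus A_0$ as a Lie algebra. An abelian subalgebra of $A_0$ generates, together with $1$, a commutative subalgebra of $A$. So $\alpha(A_0)\leq n-1$.

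The Jacobson radical $J$ of $A$ is a nilpotent Lie ideal, and $(A/J)\otimes\Kb$ is a product of full matrix algebras. Hence every simple quotient $\fs$ of $A_0$ becomes a sum of special linear algebras over $\Kb$. It follows that $\dim\fs\leq\rk(\fs)^2+2\rk(\fs)$. By \eqref{rank} and Proposition~\ref{reduction 2},
\[m-1=\dim A_0\leq(n-1)^2+2(n-1)=n^2-1.\]
Thus $n\geq\sqrt m$. In a central division algebra of dimension $m$, the maximal commutative subalgebras are subfields of degree $\sqrt m$, so equality holds there.
\end{proof}

\end{document}
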